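\documentclass[a4paper, oneside, 12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={148mm,210mm}, centering]{geometry}
\usepackage{mathtools, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{unmarked}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\SPAN}{\mathbb{S}\mathrm{pan}}
\newcommand{\SMULT}{\mathbb{S}\mathrm{Mult}}
\newcommand{\LO}{\mathbb{L}\mathrm{o}}
\DeclareMathOperator{\El}{El}
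\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cosk}{cosk}

\begin{document}

\title[]{The splitting problem for delta lenses and opfibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the lifts of a functor can be chosen functorially. For a category $\B$ in which idempotents split, we prove that three conditions are equivalent: every opfibration over $\B$ underlies a delta lens; every opfibration over $\B$ splits; and $\B$ is a cancellative category, without non-identity isomorphisms, in which the factorisations of each morphism are well-ordered. For opfibrations with one object in each fibre, the Stallings--Swan theorem suggests that cohomological dimension one should guarantee a splitting. We show that this fails for a monoid with $29$ elements, and that no algorithm recognises the finite monoids over which all such opfibrations split.
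\end{abstract}

\maketitle

\section{Introduction}

A delta lens \cite{DXC} is a functor together with a choice of lifts that respects identities and composition. Clarke \cite{Clarke} recently identified delta lenses over a category $\B$ with lax double functors from $\B$ to the double category $\SMULT$ of split multivalued functions. Under this identification, a delta lens structure on a given functor is a coherent family of sections for the source legs of its spans of fibres. This says exactly what such a structure is, and leaves open when one exists.

For opfibrations, the existence problem is as old as the subject. A splitting of an opfibration is a delta lens structure with opcartesian lifts \cite{JR}, and non-split group extensions show that there may be none \cite[Expos\'e~VI]{SGA1}. Every opfibration is \emph{equivalent} to a split one \cite{Giraud}. However, the replacement changes the objects of the fibres, and for a lens these are the states of the system being updated. Over which bases is no replacement needed?

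Our main theorem answers this question for all bases in which idempotents split.
\begin{center}
every opfibration over $\B$ splits
\qquad $\Longleftrightarrow$ \qquad
$\B$ is transfinitely free
\end{center}
The proof passes through a cohomological condition. Our second theorem shows that once the objects of the fibres are prescribed, neither cohomological dimension nor any effective criterion gives the answer, even for finite bases.

\subsection{Overview of the main results}

A morphism $w$ is an \emph{initial factor} of a morphism $u$, written $w \leq u$, if $u = vw$ for some $v$. We call a category \emph{transfinitely free} if every morphism is both epic and monic, every isomorphism is an identity, and the initial factors of each morphism are well-ordered by $\leq$. Replacing ``well-ordered'' with ``finite and totally ordered'' gives exactly the free categories on graphs.

\begin{unmarked}
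Let $\B$ be a small category in which idempotents split. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every opfibration over $\B$ splits.
\item Every opfibration over $\B$ underlies a delta lens.
\item $\B$ is transfinitely free.
\end{enumerate}
\end{unmarked}

If we ask only about opfibrations with skeletal fibres, then free groups of automorphisms are also permitted (Theorem~\ref{thm:skeletal}).

An \emph{opfibration of monoids} is an opfibration between one-object categories. By the theorem of Stallings and Swan \cite{Stallings, Swan}, a group has cohomological dimension at most one if and only if every opfibration of monoids over it splits. Finite monoids behave very differently.

\begin{unmarked}
\leavevmode
\begin{enumerate}
\item There is a monoid with $29$ elements and cohomological dimension one, and an opfibration of monoids over it with fibre the alternating group $A_5$, which underlies no delta lens.
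\item A finite group $Q$ is solvable if and only if every opfibration of monoids with fibre $Q$, over a finite monoid of cohomological dimension at most one, splits.
\item No algorithm decides, from the multiplication table of a finite monoid of cohomological dimension at most one, whether every opfibration of monoids over it underlies a delta lens.
\end{enumerate}
\end{unmarked}

\subsection{A proof sketch}

Over a free category, one lifts the generators arbitrarily. Over the ordinal $\omega + 1$, the morphisms $n \to \omega$ are not composites of indecomposable morphisms, but an opcartesian lift of one of them determines lifts of the others. In a transfinitely free category each morphism has an ordinal length, and we repeat this step at each length $\omega^{\beta}$.

For the converse, we glue two copies of a functor $\B \to \Set$ along a subfunctor. A class in the first cohomology of the subfunctor then gives an opfibration over $\B$. For suitable quotients of representable functors, a splitting forces the class to vanish. It follows that their proper subfunctors are coproducts of representables, and this determines the structure of $\B$.

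For the second theorem, we build a finite monoid from a finite acyclic simplicial set $K$. The Dold--Kan correspondence turns the acyclicity of $K$ into a projective resolution of length one. On the other hand, every non-trivial principal covering of $K$ gives an opfibration with no delta lens structure.

\subsection{Outline and contributions}

In Section~\ref{sec:gerbes}, we reduce the splitting problem to the existence of sections of gerbes, and recall the cohomology we need. This material is standard.

In Section~\ref{sec:classification}, we construct sections by induction on length (Proposition~\ref{prop:sections}) and extract the structure of the base from cohomology (Proposition~\ref{prop:necessity}). Together these give the classification in Theorems~\ref{thm:skeletal} and~\ref{thm:main}.

In Section~\ref{sec:monoids}, we introduce the monoid of a simplicial set, determine when all gerbes over it have sections (Proposition~\ref{prop:pi1}), and deduce the second theorem above (Theorem~\ref{thm:monoids}).

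In Section~\ref{sec:examples}, we give examples, characterise free categories by lifting properties, and show that a finite monoid of cohomological dimension one can have geometric dimension at least three. We do not classify the bases with non-split idempotents over which every opfibration splits. Example~\ref{ex:idempotent} shows that such bases exist.

\subsection{Context and related work}

It is folklore that opfibrations over free categories split. Lack \cite{Lack} showed that the cofibrant $2$-categories are those with free underlying category, which addresses the strictification of pseudofunctors with \emph{arbitrary} codomain. Our problem concerns the single codomain $\mathrm{Cat}$, and its answer is a larger class that is not self-dual. We know of no earlier necessary and sufficient condition for it.

Laudal \cite{Laudal} characterised the categories of cohomological dimension zero. Dimension one has been studied for partially free categories \cite{Mitchell}, finite posets \cite{Cheng}, cancellative monoids \cite{Novikov}, and orbit categories of finite groups \cite{GMP}. The closest precedent for Theorem~\ref{thm:skeletal} lies in ring theory. Our conditions are many-object counterparts of those under which Kozhukhov \cite{Kozhukhov} showed a monoid ring to be a one-sided free ideal ring; the two-sided case is due to Wong \cite{Wong}. Monoids whose one-sided ideals are all projective were studied by Dorofeeva \cite{Dorofeeva}.

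Using acyclic complexes with non-trivial fundamental group to separate homological from homotopical properties is a familiar idea in group theory \cite{BB, BLN}. Adjoining constant maps to a transformation monoid is a standard device of semigroup theory. Our passage from group presentations to acyclic complexes follows Kervaire \cite{Kervaire} and S.~P.~Novikov's proof that high-dimensional spheres cannot be recognised algorithmically.

\section{Delta lenses, opfibrations, and gerbes}
\label{sec:gerbes}

In this section, we associate to each opfibration a gerbe whose sections give splittings (Lemma~\ref{lem:reduction}), and relate gerbes to cohomology (Lemma~\ref{lem:cohomology}). Categories other than $\Set$ and $\Ab$ are small, and we assume the axiom of choice.

\subsection{Delta lenses and splittings}

\begin{definition}
A \emph{delta lens} structure on a functor $f \colon \A \to \B$ assigns to each object $a \in \A$ and morphism $u \colon fa \to b$ a morphism $\varphi(a,u) \colon a \to a'$, subject to
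\[
f\varphi(a,u) = u, \qquad \varphi(a,1) = 1, \qquad \varphi(a,vu) = \varphi(a',v)\,\varphi(a,u).
\]
\end{definition}

A morphism $\alpha \colon a \to a'$ over $u$ is \emph{opcartesian} if each morphism out of $a$ lying over a composite $vu$ equals $\beta\alpha$ for a unique $\beta$ over $v$. The functor $f$ is an \emph{opfibration} if each $u \colon fa \to b$ has an opcartesian lift with domain $a$. It \emph{splits} if it has a delta lens structure whose chosen lifts are opcartesian.

\subsection{Gerbes}

We use the following strict form of Giraud's notion \cite{Giraud}.

\begin{definition}
Given an identity-on-objects functor $\A \to \C$, write $\A_u$ for the set of lifts of a morphism $u$, and $G_d$ for the set of lifts of $1_d$. The functor is a \emph{gerbe} if, for each $u \colon c \to d$, the set $\A_u$ is non-empty and any $\alpha, \alpha' \in \A_u$ satisfy $\alpha' = g\alpha$ for a unique $g \in G_d$.
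\end{definition}

\begin{lemma}
\label{lem:gerbe}
In a gerbe, each $G_d$ is a group, every morphism is opcartesian, and every idempotent has an idempotent lift. For $\alpha \colon c \to d$ in $\A$, the equation $\alpha g = \alpha_{*}(g)\alpha$ defines a homomorphism $\alpha_{*} \colon G_c \to G_d$, and $(\beta\alpha)_{*} = \beta_{*}\alpha_{*}$.
\end{lemma}
\begin{proof}
Every element of $G_d$ has a left inverse, so $G_d$ is a group. Let $\alpha \in \A_u$ and $\gamma \in \A_{vu}$, and fix $\beta \in \A_v$. The lifts of $v$ are the morphisms $g\beta$, and exactly one $g$ satisfies $g\beta\alpha = \gamma$. Thus $\alpha$ is opcartesian. If $u$ is idempotent, there is therefore a unique $\zeta \in \A_u$ with $\zeta\alpha = \alpha$, and uniqueness gives $\zeta^2 = \zeta$. The claims about $\alpha_{*}$ follow from the uniqueness in the definition.
\end{proof}

Write $\El(X) \to \B$ for the category of elements of a functor $X \colon \B \to \Set$. An opfibration $f \colon \A \to \B$ determines a functor $X_f \colon \B \to \Set$, where $X_f(b)$ is the set of isomorphism classes in the fibre over $b$. Choose a representative of each class. Opcartesian lifts are unique up to a unique vertical isomorphism, so the opcartesian morphisms between representatives form a gerbe $\A^{\circ} \to \El(X_f)$.

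\begin{lemma}
\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item For a gerbe $\A \to \El(X)$, the composite $\A \to \B$ is an opfibration with skeletal fibres. Its delta lens structures are the sections of the gerbe.
\item Let $f \colon \A \to \B$ be an opfibration such that $\A^{\circ} \to \El(X_f)$ has a section. If the fibres of $f$ are skeletal, or if every split monomorphism in $\B$ is an identity, then $f$ splits.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The composite of two opfibrations is an opfibration, and here its fibres are disjoint unions of groups. A lifting operation chooses a lift of each morphism of $\El(X)$, and the axioms say that this choice is a functor.

(2) The section provides functorial opcartesian lifts $s(a,u)$ for the representatives $a$. In the skeletal case every object is a representative, and we are done. In the other case, choose a vertical isomorphism $\theta_a \colon a \to \bar{a}$ from each object to its representative, with $\theta_{\bar{a}} = 1$. Put $\varphi(a,1) = 1$, and $\varphi(a,u) = s(\bar{a},u)\theta_a$ when $u$ is not an identity. A composite of non-identities in $\B$ is not an identity, so $\varphi$ preserves composition.
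\end{proof}

\subsection{Cohomological dimension}

For a functor $E \colon \C \to \Ab$, put $H^n(\C;E) = \Ext^n(\Z,E)$, where $\Z$ is the constant functor. These groups are computed by the cochains, or by the normalised cochains, which assign to each string $c_0 \to \dots \to c_n$ an element of $E(c_n)$; see \cite{BW}. The \emph{cohomological dimension} $\cd \C$ is the projective dimension of $\Z$. Thus $\cd \C \leq 1$ if and only if $H^2(\C;E) = 0$ for all $E$. For a monoid, the coefficients are left modules.

\begin{lemma}
\label{lem:cohomology}
If every gerbe over $\C$ has a section, then $\cd \C \leq 1$. If $\cd \C \leq 1$, then every gerbe over $\C$ whose groups are solvable of bounded derived length has a section.
\end{lemma}
\begin{proof}
A normalised $2$-cocycle $z$ with values in $E$ defines a gerbe whose morphisms are the pairs $(u,x)$ with $x \in E(\cod u)$, and whose composition is
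\[
(v,y)(u,x) = (vu,\; y + vx + z(v,u)).
\]
It has a section if and only if $z$ is a coboundary. This proves the first claim.

Every gerbe with abelian groups has this form. Indeed, $\alpha_{*}$ then depends only on the image of $\alpha$ in $\C$, and a choice of lifts preserving identities determines $z$. In an arbitrary gerbe the maps $\alpha_{*}$ preserve commutator subgroups. Identifying $\alpha$ with $g\alpha$ for $g \in [G_d,G_d]$ therefore gives a quotient gerbe with abelian groups. If $\cd \C \leq 1$ this quotient has a section, whose preimage is a subgerbe with groups $[G_d,G_d]$. The second claim follows by induction.
\end{proof}

We use two published theorems about low dimensions.

\begin{theorem}[Laudal \cite{Laudal}]
\label{thm:laudal}
If $H^1(\D;E) = 0$ for all $E \colon \D \to \Ab$, then each connected component of the idempotent completion of $\D$ has an initial object.
\end{theorem}

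\begin{theorem}[Stallings \cite{Stallings}, Swan \cite{Swan}]
\label{thm:SS}
A group of cohomological dimension at most one is free.
\end{theorem}

\section{The bases over which every opfibration splits}
\label{sec:classification}

In this section, we isolate three conditions on a category and show that they give a section of every gerbe. We then show that cohomology forces these conditions when there are no non-identity idempotents, and prove the main theorem.

\subsection{Initial factors and length}

Consider the following conditions on a category.
\begin{enumerate}[label=(W\arabic*)]
\item \label{W1} Every morphism is epic, and each non-empty set of initial factors of a morphism has a member that is an initial factor of all the others.
\item \label{W2} If $huw = u$, where $h$ is invertible and $u$ is not, then $w$ is an identity.
\item \label{W3} Every automorphism group is free.
\end{enumerate}
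Under \ref{W1}, idempotents are identities and split monomorphisms are invertible.

\begin{lemma}
\label{lem:tf}
A category is transfinitely free if and only if it satisfies \ref{W1}--\ref{W3} and all its isomorphisms are identities.
\end{lemma}
\begin{proof}
The only point to check is that \ref{W1} and \ref{W2} make every morphism $u$ monic. If $uw = uw'$, then $w$ and $w'$ are initial factors of the same morphism, so we may assume that $w' = vw$. As $w$ is epic, $uv = u$. Hence $v = 1$, either because $u$ is invertible or by \ref{W2}.
\end{proof}

Assume \ref{W1}. Then $w \leq u \leq w$ holds exactly when $u = hw$ with $h$ invertible, and we call such morphisms \emph{equivalent}. The equivalence classes of initial factors of $u$ form a well-ordered set. The \emph{length} $\ell(u)$ is the order type of the set of classes strictly below $u$.

\begin{lemma}
\label{lem:length}
Under \ref{W1}, the following hold.
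\begin{enumerate}
\item $\ell(u) = 0$ if and only if $u$ is invertible.
\item $\ell(vu) = \ell(u) + \ell(v)$.
\item For each ordinal $\gamma \leq \ell(u)$ there is a factorisation $u = vw$ with $\ell(w) = \gamma$. It is unique up to replacing $(v,w)$ with $(vh^{-1},hw)$ for an isomorphism $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity is the least initial factor, which gives (1). Every initial factor of $vu$ is comparable with $u$. Since $u$ is epic, $v' \mapsto v'u$ is an order isomorphism from the initial factors of $v$ to the initial factors of $vu$ above $u$. This gives (2). In (3), $w$ must represent the class in position $\gamma$, and it determines $v$ because it is epic.
\end{proof}

\subsection{Constructing sections}

\begin{proposition}
\label{prop:sections}
If $\C$ satisfies \ref{W1}--\ref{W3}, then every gerbe $\A \to \C$ has a section.
\end{proposition}
\begin{proof}
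For each ordinal $\beta$, the morphisms of length less than $\omega^{\beta}$ form a wide subcategory $\C_{\beta}$. We construct a section $s$ over $\C_{\beta}$ by induction on $\beta$, taking unions at limit ordinals. This suffices because $\C_{\beta} = \C$ for large $\beta$.

The category $\C_0$ is the groupoid of isomorphisms, which by \ref{W3} is the free groupoid on a graph. Lifts of isomorphisms are opcartesian, hence invertible. Any choice of lifts of the generators therefore extends to a section over $\C_0$.

Suppose that $s$ is defined on $\C_{\beta}$. We extend it to $\C_{\beta+1}$ in two steps.

\emph{Step 1: morphisms of length $\omega^{\beta}$.} If $\ell(u) = \omega^{\beta}$, $h \in \C_0$ and $w \in \C_{\beta}$, then $\ell(huw) = \ell(w) + \omega^{\beta} = \omega^{\beta}$. We shall choose lifts $s(u)$ of all morphisms of this length so that
\begin{equation}
\label{eq:compatible}
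s(huw) = s(h)\,s(u)\,s(w) \qquad (h \in \C_0,\ w \in \C_{\beta}).
\end{equation}
Let $\U$ be the category whose objects are the morphisms of length $\omega^{\beta}$, and whose arrows $u \to u'$ are the pairs $(h,w)$ as above with $u' = huw$. The sets $\A_u$ form a functor $\U \to \Set$ on which $(h,w)$ acts by $\alpha \mapsto s(h)\,\alpha\,s(w)$. This map is a bijection, because $s(w)$ is opcartesian and $s(h)$ is invertible. Condition \eqref{eq:compatible} asks for an element of the limit of this functor.

Take two arrows of $\U$ with the same codomain, so that $h_1u_1w_1 = h_2u_2w_2$. By \ref{W1} we may assume that $w_2 = vw_1$, and then $v \in \C_{\beta}$. Cancelling $w_1$ gives
\[
u_1 = (h_1^{-1}h_2)\,u_2\,v,
\]
so there is an arrow $u_2 \to u_1$. If $u_1 = u_2$, then $v = 1$ by \ref{W2}, and $h_1 = h_2$ because $u_1$ is epic. Thus $\U$ is a preorder in which any two elements with a common upper bound are comparable. In particular, having a common lower bound is an equivalence relation on $\U$.

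Choose an object $u_0$ in each equivalence class, and any lift $s(u_0)$. For $u$ in the same class, define $s(u)$ by transporting $s(u_0)$ backwards to a common lower bound of $u_0$ and $u$, and then forwards to $u$. Any two such lower bounds are comparable, so the result does not depend on the choice. Given an arrow $u \to u'$, the same lower bound serves for both objects, which proves \eqref{eq:compatible}.

\emph{Step 2: all of $\C_{\beta+1}$.} A morphism $t$ of $\C_{\beta+1}$ has length $\omega^{\beta} \cdot k + \gamma$ for unique $k < \omega$ and $\gamma < \omega^{\beta}$. By Lemma~\ref{lem:length} it factors as
\[
t = v\,u_k \cdots u_1, \qquad \ell(u_i) = \omega^{\beta}, \quad v \in \C_{\beta},
\]
uniquely up to moving isomorphisms between adjacent factors. By \eqref{eq:compatible}, the formula $s(t) = s(v)\,s(u_k) \cdots s(u_1)$ is well-defined and agrees with the earlier choices.

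Let $t' = v'u'_l \cdots u'_1$ be composable with $t$. If $l = 0$, then $(v'v)\,u_k \cdots u_1$ is a factorisation of $t't$ of the required form. If $l \geq 1$, then so is
\[
v'\,u'_l \cdots u'_2\,(u'_1v)\,u_k \cdots u_1.
\]
Hence $s(t't) = s(t')s(t)$, by functoriality on $\C_{\beta}$ in the first case and by \eqref{eq:compatible} in the second.
\end{proof}

\subsection{Quotients of representable functors}

Let $W$ be a set of endomorphisms of an object $a \in \B$. Let $Y$ be the quotient of $\B(a,-)$ by the relations $uw \sim u$ for $w \in W$. Write $y$ for the class of $1_a$, and put $\C = \El(Y)$. For an element $z$ of $Y$, the hom-set $\C(y,z)$ is the equivalence class $z$ itself. There is therefore an exact sequence of functors $\C \to \Ab$
\begin{equation}
\label{eq:presentation}
\bigoplus_{w \in W} \Z\C(y,-) \xrightarrow{\ \partial\ } \Z\C(y,-) \longrightarrow \Z \longrightarrow 0,
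\end{equation}
where the component of $\partial$ at $w$ sends $u$ to $uw - u$. Let $I$ be the image of $\partial$.

\begin{lemma}
\label{lem:cyclic}
Suppose that $\B$ has no non-identity idempotents, and that $\cd \El(X) \leq 1$ for all $X \colon \B \to \Set$. Then $I$ is projective, and every subfunctor $J \subseteq Y$ with $y \notin J$ is a coproduct of representable functors.
\end{lemma}
\begin{proof}
The first claim holds because $\cd \C \leq 1$ and $\Z\C(y,-)$ is projective.

Let $X = Y +_J Y$ and $\D = \El(J)$. No morphism of $\El(X)$ leaves $\D$, so any $E \colon \D \to \Ab$ extends by zero to $\El(X)$. The nerve of $\El(X)$ is the union of two copies of the nerve of $\C$, which meet in the nerve of $\D$. Restricting cochains gives an exact sequence
\[
H^1(\C;E) \oplus H^1(\C;E) \longrightarrow H^1(\D;E) \longrightarrow H^2(\El(X);E) = 0.
\]
The group $H^1(\C;E)$ is a quotient of $\Hom(I,E)$, which embeds in $\prod_{W} E(y) = 0$ by \eqref{eq:presentation}. Hence $H^1(\D;E) = 0$ for all $E$. Since $\D$ has no non-identity idempotents, Theorem~\ref{thm:laudal} gives an initial object in each of its components. This says that $J$ is a coproduct of representables.
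\end{proof}

\begin{proposition}
\label{prop:necessity}
Under the hypotheses of Lemma~\ref{lem:cyclic}, $\B$ satisfies \ref{W1}--\ref{W3}.
\end{proposition}
\begin{proof}
We apply the lemma to three choices of $W$.

\emph{Condition \ref{W1}.} Taking $W = \emptyset$ shows that every subfunctor of $\B(a,-)$ is a coproduct of representables. Let $\Phi$ be a non-empty set of initial factors of $u \colon a \to b$, and let $J$ be the subfunctor it generates. Every generator maps to $u$, so $J$ is connected and hence representable. Its universal element $e$ is epic, and is an initial factor of every member of $\Phi$. Since $e \in J$, some $w \in \Phi$ satisfies $w \leq e$, and this $w$ is the required least member.

For $\Phi = \{u\}$ we obtain $u = me$ and $e = nu$ for some $m$ and $n$. Then $nm = 1$, and the idempotent $mn$ is also an identity. So $m$ is invertible and $u$ is epic.

\emph{Condition \ref{W3}.} Take $W = G = \Aut(a)$, so that $\C(y,y) = G$. The epimorphism onto $I$ in \eqref{eq:presentation} splits. Evaluating at $y$ shows that the augmentation ideal of $\Z G$ is a summand of a free $\Z G$-module. Thus $G$ is free by Theorem~\ref{thm:SS}.

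\emph{Condition \ref{W2}.} Suppose that $huw = u$, with $h$ invertible and $u \colon a \to b$ not invertible. Take $W = \{w\}$. An endomorphism $v$ lies in $\C(y,y)$ exactly when $vw^m = w^n$ for some $m,n \geq 0$. Since $w$ is epic, $\C(y,y)$ consists of the powers of $w$, including the negative powers if $w$ is invertible.

Let $J \subseteq Y$ be generated by the class $[u]$. We claim that $y \notin J$. Otherwise $vu = w^k$ for some $v$ and $k$. If $w$ were invertible, then $u$ would be a split monomorphism, hence invertible. So $w$ is not invertible, and $k \geq 0$. Now
\[
w^k = vu = v\,h^{k+1}\,u\,w^{k+1},
\]
and cancelling $w^k$ makes $w$ a split monomorphism. This contradiction proves the claim.

By Lemma~\ref{lem:cyclic}, the connected functor $J$ is representable. We have $h[u] = [huw] = [u]$, and elements of representable functors are epimorphisms, so $h = 1$. Thus $uw = u$, and the kernel of $\partial$ is non-zero. Since $I$ is projective, this kernel is a retract of $\Z\C(y,-)$, so it is generated by its value at $y$. That value is therefore non-zero.

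If the powers of $w$ were distinct, then $\Z\C(y,y)$ would be the domain $\Z[w]$ or $\Z[w,w^{-1}]$, and $\partial$ would be injective at $y$. So two powers coincide, and $w^k = 1$ for some $k \geq 1$. Free groups are torsion-free, so $w = 1$.
\end{proof}

\subsection{Main theorem: the classification of bases}

\begin{theorem}
\label{thm:skeletal}
Let $\B$ have no non-identity idempotents. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every opfibration over $\B$ with skeletal fibres splits.
\item Every opfibration over $\B$ with skeletal fibres underlies a delta lens.
\item $\cd \El(X) \leq 1$ for every $X \colon \B \to \Set$.
\item $\B$ satisfies \ref{W1}--\ref{W3}.
\end{enumerate}
When these hold, every gerbe over every $\El(X)$ has a section.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Lemmas~\ref{lem:reduction}(1) and~\ref{lem:cohomology} show that (b) implies (c), and Proposition~\ref{prop:necessity} shows that (c) implies (d).

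Assume (d). The projection $\El(X) \to \B$ is faithful, reflects identities and isomorphisms, and induces isomorphisms of coslice categories. Since subgroups of free groups are free, $\El(X)$ satisfies \ref{W1}--\ref{W3}. Proposition~\ref{prop:sections} gives the last assertion, and Lemma~\ref{lem:reduction}(2) then gives (a).
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\B$ be a category in which idempotents split. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every opfibration over $\B$ splits.
\item Every opfibration over $\B$ underlies a delta lens.
\item $\B$ is transfinitely free.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Assume (b), and suppose that $rm = 1_a$ with $m \neq 1_a$. Form $\A$ by adjoining to the coslice $a/\B$ a second, isomorphic copy of the object $1_a$. The projection $\A \to \B$ is an opfibration, so it underlies a delta lens. The chosen lifts of $m$ at the two copies of $1_a$ have the same codomain, namely the object $m$. Composing them with the chosen lift of $r$ at $m$ gives two identities with different domains and the same codomain, which is absurd.

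Thus every split monomorphism is an identity. Hence so is every isomorphism and, since idempotents split, every idempotent. Theorem~\ref{thm:skeletal} and Lemma~\ref{lem:tf} now give (c).

Finally, assume (c). By Lemma~\ref{lem:tf} and Theorem~\ref{thm:skeletal}, every gerbe over every $\El(X)$ has a section. Every split monomorphism in $\B$ is an identity, so Lemma~\ref{lem:reduction}(2) gives (a).
\end{proof}

\section{Finite monoids of cohomological dimension one}
\label{sec:monoids}

Theorem~\ref{thm:skeletal} quantifies over all functors $X$ at once. In this section, we fix $X$ to be the terminal functor on a finite monoid. We show that the splitting problem then contains the triviality problem for finitely presented groups.

\subsection{The monoid of a simplicial set}

Given a monoid $N$ acting on the left of a set $Z$, let $N \triangleright Z$ be the disjoint union of $N$ and $Z$, with the multiplication that extends the multiplication of $N$ and its action by the rule
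\[
zt = z \qquad (z \in Z,\ t \in N \triangleright Z).
\]
This is a monoid, in which the elements of $Z$ behave as constant maps.

From now on fix $n \geq 2$, and let $N$ be the opposite of the monoid of monotone maps $[n] \to [n]$. It acts on the left of the set $K_n$ for every simplicial set $K$. We use two properties of $N$.
\begin{itemize}
\item Each $[k]$ with $k \leq n$ is a retract of $[n]$. Evaluation at $[n]$ is therefore an equivalence from $n$-truncated simplicial sets to left $N$-sets.
\item If $o \in N$ is a constant map, then $mo = o$ for all $m \in N$.
\end{itemize}

\begin{definition}
For a finite simplicial set $K$ of dimension at most $n$, let $M_K$ be the finite monoid $N \triangleright K_n$.
\end{definition}

We call $K$ \emph{acyclic} if it has the integral homology of a point.

\begin{proposition}
\label{prop:cd}
If $K$ is acyclic, then $I = \ker(\Z K_n \to \Z)$ is a projective $\Z N$-module, and $\cd M_K \leq 1$.
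\end{proposition}
\begin{proof}
The normalised chain complex of the simplicial abelian group $\ker(\Z K \to \Z)$ is an exact complex of free abelian groups, concentrated in degrees $0$ to $n$. It is therefore a direct sum of complexes $\Z \xrightarrow{=} \Z$ placed in degrees $k$ and $k-1$, with $1 \leq k \leq n$. Each of these is a summand of the normalised chain complex of $\Delta^n$. By the Dold--Kan correspondence \cite[III.2]{GJ}, $\ker(\Z K \to \Z)$ is a summand of a sum of copies of $\Z\Delta^n$. In degree $n$, this exhibits $I$ as a summand of a free $\Z N$-module.

Write $M = M_K$, and choose $z_0 \in K_n$. It is idempotent, so the modules $\Z K_n = \Z M z_0$ and $\Z N \cong \Z M/\Z K_n$ are projective over $\Z M$. Elements of $K_n$ act as zero on $I$, so the $\Z M$-action on $I$ comes from the quotient ring $\Z N$. Hence $I$ is projective over $\Z M$, and $0 \to I \to \Z K_n \to \Z \to 0$ is a projective resolution.
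\end{proof}

\subsection{Gerbes and the fundamental group}

\begin{lemma}
\label{lem:cover}
If $K$ is connected and there is a non-trivial homomorphism $\pi_1(K) \to Q$, then some gerbe over $M_K$ with group $Q$ has no section.
\end{lemma}
\begin{proof}
Let $\widetilde{K} \to K$ be the corresponding principal $Q$-covering, with $Q$ acting on the left. It has no section. The projection
\[
(Q \times N) \triangleright \widetilde{K}_n \longrightarrow N \triangleright K_n
\]
is a gerbe with group $Q$. A section of it restricts on $N$ to $m \mapsto (\chi(m),m)$ for a homomorphism $\chi \colon N \to Q$, which is trivial because $mo = o$. It therefore restricts on $K_n$ to an $N$-equivariant section of $\widetilde{K}_n \to K_n$. This is a section of the $n$-truncated covering. Since $\dim K \leq n$, it extends to a section of $\widetilde{K} \to K$, a contradiction.
\end{proof}

The next result says that the fundamental group is the only obstruction.

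\begin{proposition}
\label{prop:pi1}
Let $K$ be acyclic.
\begin{enumerate}
\item Every gerbe over $M_K$ has a section if and only if $\pi_1(K)$ is trivial.
\item Every finite gerbe over $M_K$ has a section if and only if $\pi_1(K)$ has no non-trivial finite quotient.
\end{enumerate}
\end{proposition}
\begin{proof}
Both forward implications follow from Lemma~\ref{lem:cover}. For the converses, let $A \to M_K$ be a gerbe with group $G$. Under either hypothesis, every homomorphism from $\pi_1(K)$ to a subquotient of $G$ is trivial. We construct a section in three steps.

\emph{Step 1: passing to a subgerbe.} Choose $z_0 \in K_n$ and an idempotent lift $\zeta$ of it. We claim that the submonoid $A' = \{\alpha \in A \mid \zeta\alpha = \zeta\}$ is a gerbe over $M_K$.

For any $\alpha \in A$, the element $\zeta\alpha$ lies over $z_0$, so $\zeta\alpha = g\zeta$ for some $g \in G$. Multiplying on the left by $\zeta$ gives $g\zeta = \zeta_{*}(g)\zeta$, so $\zeta_{*}(g) = g$. Thus $\zeta g^{-1}\alpha = g^{-1}\zeta\alpha = \zeta$, and every element of $M_K$ has a lift in $A'$. If both $\alpha$ and $g\alpha$ lie in $A'$, then $\zeta = \zeta g\alpha = \zeta_{*}(g)\zeta = \zeta g$, so $g \in A'$. This proves the claim.

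Replace $A$ with $A'$, and $G$ with $G \cap A'$. Let $T \subseteq A$ be the preimage of $K_n$. If $\alpha \in T$ lies over $z$, then so does $\alpha\zeta$, and hence $\alpha = g\alpha\zeta$ for some $g$. It follows that
\begin{equation}
\label{eq:leftzero}
\alpha\beta = \alpha \qquad (\alpha \in T,\ \beta \in A).
\end{equation}

\emph{Step 2: a section over $N$.} Fix a lift $\gamma$ of $o$. As $\gamma$ is opcartesian, each $m \in N$ has a unique lift $s(m)$ with $s(m)\gamma = \gamma$. By uniqueness, $s \colon N \to A$ is a homomorphism. Let $m$ act on $G$ by $s(m)_{*}$, and on $T$ by left multiplication by $s(m)$. The action $G \times T \to T$ and the surjection $T \to K_n$ are then $N$-equivariant, and $G$ acts simply transitively on each fibre. By \eqref{eq:leftzero}, any $N$-equivariant section of $T \to K_n$ extends $s$ to a section of the gerbe.

\emph{Step 3: a section over $K_n$.} Regard $G$ and $T$ as $n$-truncated simplicial objects, and put
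\[
\mathcal{G} = \cosk_n G, \qquad \mathcal{T} = K \times_{\cosk_n K} \cosk_n T.
\]
The coskeleton preserves limits, so the simplicial group $\mathcal{G}$ acts on $\mathcal{T}$ with $\mathcal{G} \times \mathcal{T} \cong \mathcal{T} \times_K \mathcal{T}$. The map $\mathcal{T} \to K$ is surjective in degrees at most $n$, and hence in all degrees because $\dim K \leq n$. It is therefore a principal $\mathcal{G}$-bundle.

Such bundles are classified by homotopy classes of maps $K \to B\mathcal{G}$ \cite[V.3]{GJ}. The group $\pi_1(B\mathcal{G}) = \pi_0(\mathcal{G})$ is a quotient of the retract $\mathcal{G}_0$ of $G$. By our hypothesis, the classifying map lifts to the universal cover of $B\mathcal{G}$. A map from an acyclic complex to a simply connected space is null-homotopic, since all obstruction groups vanish. So $\mathcal{T} \to K$ has a section, and its component in degree $n$ is the map required in Step~2.
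\end{proof}

\subsection{Acyclic complexes from group presentations}

\begin{lemma}
\label{lem:kervaire}
There is an algorithm which, given a finite presentation of a perfect group $\Gamma$, produces a finite acyclic simplicial set $K$ of dimension at most $3$ such that $\pi_1(K)$ is a central extension of $\Gamma$.
\end{lemma}
\begin{proof}
We first show that $K$ exists, following \cite{Kervaire}. The universal central extension $\widetilde{\Gamma}$ has the finitely generated kernel $H_2(\Gamma)$, so it is finitely presented. It satisfies $H_1(\widetilde{\Gamma}) = H_2(\widetilde{\Gamma}) = 0$. A finite presentation complex $K'$ for $\widetilde{\Gamma}$ has $H_1(K') = 0$, and by Hopf's theorem $\pi_2(K')$ maps onto the free abelian group $H_2(K')$. Attaching $3$-cells along a basis gives a finite acyclic complex with fundamental group $\widetilde{\Gamma}$. It is homotopy equivalent to a finite simplicial complex of dimension at most $3$, which becomes a simplicial set once its vertices are ordered.

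To find a suitable $K$, enumerate all quadruples consisting of:
\begin{itemize}
\item a finite acyclic simplicial complex of dimension at most $3$;
\item a finite list of words in its edge-path group;
\item derivations showing that these words commute with the generators;
\item Tietze transformations, with their justifying derivations, from the quotient by these words to the given presentation of $\Gamma$.
\end{itemize}
Each candidate can be checked in finite time, and the first paragraph shows that the search terminates.
\end{proof}

\subsection{Main theorem: failure of the cohomological criterion}

\begin{theorem}
\label{thm:monoids}
\leavevmode
\begin{enumerate}
\item There is a monoid $M$ with $29$ elements and $\cd M = 1$, and an opfibration of monoids over $M$ with fibre $A_5$, which underlies no delta lens.
\item A finite group $Q$ is solvable if and only if every opfibration of monoids with fibre $Q$, over a finite monoid $M$ with $\cd M \leq 1$, splits.
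\item No algorithm decides, given a finite monoid $M$ with $\cd M \leq 1$, whether every opfibration of monoids over $M$ underlies a delta lens. The same holds for opfibrations of finite monoids, and with ``splits'' in place of ``underlies a delta lens''.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $n = 2$. Let $K$ have one vertex, six non-degenerate edges $a,b,c,d,e,f$, and six non-degenerate triangles imposing the relations
\[
ab = c, \quad aa = d, \quad bc = d, \quad bb = e, \quad ee = f, \quad ca = f.
\]
Then
\[
\pi_1(K) = \langle a,b \mid bab = a^2,\ aba = b^4 \rangle = \langle a,b \mid (ab)^2 = a^3 = b^5 \rangle,
\]
which maps onto $A_5 = \langle a,b \mid (ab)^2 = a^3 = b^5 = 1 \rangle$. The abelianised relations are $a = 2b$ and $2a = 3b$, so $H_1(K) = 0$. The Euler characteristic is $1$, so the free abelian group $H_2(K)$ also vanishes.

We have $|N| = 10$ and $|K_2| = 1 + 2 \cdot 6 + 6 = 19$, so $M = M_K$ has $29$ elements. Proposition~\ref{prop:cd} gives $\cd M \leq 1$. If $\cd M$ were zero, Theorem~\ref{thm:laudal} would give $t \in M$ with $zt = t$ for all $z \in K_2$, contradicting $zt = z$. Lemmas~\ref{lem:cover} and~\ref{lem:reduction}(1) provide the opfibration.

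(2) If $Q$ is solvable, apply Lemmas~\ref{lem:cohomology} and~\ref{lem:reduction}(2). Otherwise $Q$ has a non-trivial perfect subgroup. Lemma~\ref{lem:kervaire} then gives an acyclic $K$ with a non-trivial homomorphism $\pi_1(K) \to Q$. Apply Proposition~\ref{prop:cd} and Lemma~\ref{lem:cover} with $n = 3$.

(3) By Lemma~\ref{lem:reduction}, each property in question says either that all gerbes over $M$ have sections, or that all finite gerbes do. No algorithm decides whether a finitely presented group is trivial (the Adian--Rabin theorem \cite{Rabin}), or whether it has a non-trivial finite quotient (Bridson and Wilton \cite{BridsonWilton}). Both problems remain undecidable for perfect groups. Indeed, the abelianisation is computable, and a finitely generated group that is not perfect has a non-trivial finite quotient.

Given a finitely presented perfect group $\Gamma$, compute $K$ by Lemma~\ref{lem:kervaire}, and then $M_K$ with $n = 3$. The group $\pi_1(K)$ is a perfect central extension of $\Gamma$, so it is trivial exactly when $\Gamma$ is. If it has a non-trivial finite quotient $Q$, then $Q$ is perfect, and $Q$ modulo its centre is a non-trivial finite quotient of $\Gamma$. Conversely, quotients of $\Gamma$ are quotients of $\pi_1(K)$. The result follows from Propositions~\ref{prop:cd} and~\ref{prop:pi1}.
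\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Posets and monoids}

The initial factors of a morphism $a \leq b$ in a poset form the closed interval $[a,b]$. Theorem~\ref{thm:main} therefore takes the following form.

\begin{corollary}
Every opfibration over a poset splits if and only if each of its closed intervals is well-ordered.
\end{corollary}

Thus all opfibrations split over any ordinal, and over the ordered set of integers. There are opfibrations with no delta lens structure over the commutative square, over the ordered set of rationals, and over $(\omega+1)^{\mathrm{op}}$.

\begin{example}
The ordinals less than $\omega^2$ form a monoid with composition $vu = u + v$. It satisfies \ref{W1} and has no non-identity isomorphisms, but $\omega$ is not monic, since $1 + \omega = \omega$. Some opfibration over it therefore fails to split. Hence the monomorphism condition cannot be omitted from the classification.
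\end{example}

\subsection{Free categories and split multivalued functions}

By Lemma~\ref{lem:length}, a transfinitely free category in which all lengths are finite is free on its morphisms of length one.

\begin{corollary}
Let idempotents split in $\B$. Then all fibrations and all opfibrations over $\B$ split if and only if $\B$ is free on a graph.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\B$ and to $\B^{\mathrm{op}}$. In a cancellative category, passing to the opposite reverses the order on the factorisations of a morphism. An ordered set that is well-ordered in both directions is finite.
\end{proof}

Say that $f \colon \A \to \B$ \emph{has lifts} if each $u \colon fa \to b$ has some lift with domain $a$. In the language of \cite{Clarke}, this says that the lax double functor $\LO(\B) \to \SPAN$ classifying $f$ takes values in multivalued functions. A delta lens structure is then a lift along $\SMULT \to \SPAN$. For this larger class of functors the existence problem has an elementary answer, which we record for comparison.

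\begin{proposition}
For any category $\B$, every functor into $\B$ that has lifts underlies a delta lens if and only if $\B$ is free on a graph.
\end{proposition}
\begin{proof}
If $\B$ is free, choose lifts of the generators at each object and compose them. Conversely, let $\varepsilon$ be the canonical functor to $\B$ from the free category on its underlying graph. It has lifts, and a delta lens structure on it is a section $s$. Since $s$ is an embedding, $\B$ is cancellative, its isomorphisms are identities, and each morphism has finitely many initial factors. If $w$ and $w'$ are initial factors of $u$, then $s(w)$ and $s(w')$ are comparable. Applying $\varepsilon$ shows that $w$ and $w'$ are comparable. So $\B$ is transfinitely free with finite lengths.
\end{proof}

\subsection{The geometric dimension of a finite monoid}

Gray and Steinberg \cite{GS} define the \emph{left geometric dimension} of a monoid $M$ as the least dimension of a contractible $M$-space built from cells $Me \times D^k$, with $e$ idempotent. For a group, it exceeds the cohomological dimension by at most one.

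We use the theorem of Gerstenhaber and Rothaus \cite{GR}: a finite system of equations over a finite group, whose vectors of exponent sums are linearly independent, has a solution in a larger group.

\begin{proposition}
The monoid $M$ constructed in Theorem~\ref{thm:monoids}(1) has cohomological dimension one and left geometric dimension at least three.
\end{proposition}
\begin{proof}
Suppose that $S$ is a contractible $M$-space built from such cells with $k \leq 2$, and fix $z_0 \in K_2$. As an $N$-set, $Me$ is $K_2$ if $e \in K_2$, and is the disjoint union of $Ne$ and $K_2$ if $e \in N$. The parts $K_2 \times D^k$ of the cells form a subcomplex isomorphic to $K_2 \times z_0S$, with $N$ acting on the first factor. The retract $z_0S$ of $S$ is contractible. The rest of $S$ is obtained by attaching $N$-cells $Ne \times D^k$.

Apply the bar construction $(-)_{hN} = B(\ast,N,-)$. Each $(Ne)_{hN}$ is contractible, being a retract of $N_{hN}$. Taking $e = o$ shows that $BN$ is contractible, and hence so is $S_{hN}$. Up to homotopy, we have thus obtained a contractible space from the connected complex $L = (K_2)_{hN}$ by attaching cells of dimension at most two.

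The $\Z N$-module $\Z \cong \Z No$ is projective, so $\Z K_2 \cong I \oplus \Z$ is projective by Proposition~\ref{prop:cd}. Therefore
\[
H_2(S_{hN},L) \cong H_1(L) \cong \Tor_1^{\Z N}(\Z,\Z K_2) = 0.
\]
Collapse a forest joining the new vertices to $L$. We find that the trivial group is obtained from $\pi_1(L)$ by adding generators, and relations whose vectors of exponent sums in those generators are linearly independent.

The principal $A_5$-covering $(\widetilde{K}_2)_{hN} \to L$ is non-trivial, since a section would give an $N$-equivariant section of $\widetilde{K}_2 \to K_2$. So some $x \in \pi_1(L)$ has non-trivial image in $A_5$. Finitely many of the added relations kill $x$. They give a system of equations over $A_5$ with no solution in any larger group, contradicting \cite{GR}.
\end{proof}

\subsection{Idempotents that do not split}

The hypothesis on idempotents in Theorem~\ref{thm:main} cannot be removed.

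\begin{example}
\label{ex:idempotent}
Let $\B$ be the monoid $\{1,e\}$ with $e^2 = e$. In each component of $\El(X)$, the non-identity morphisms are one idempotent $z \to z$, and one morphism $x \to z$ for each other object $x$. Given a gerbe, choose an idempotent lift $\zeta$ of the former, and lifts of the form $\zeta\alpha$ of the latter. These define a section. By Lemma~\ref{lem:reduction}(2), every opfibration over $\B$ splits, although $\B$ is not cancellative.
\end{example}

We leave open the description of all such bases. In particular, Theorem~\ref{thm:monoids} concerns fibres with one object, and we do not know whether an algorithm can decide if \emph{all} opfibrations over a given finite category split.

\end{document}
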